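\documentclass[a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\Hscr}{\mathscr{H}}
\newcommand{\Rscr}{\mathscr{R}}
\newcommand{\Sscr}{\mathscr{S}}
\newcommand{\Tscr}{\mathscr{T}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\No}{\mathsf{N}}
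\newcommand{\Qo}{\mathsf{Q}}
\newcommand{\Po}{\mathsf{P}}
\newcommand{\cinc}{c_{\rm inc}}
\newcommand{\eps}{{\bm\epsilon}}

\begin{document}

\title{Relative entropy uncertainty relations for arbitrary joint measurements of position and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every joint measurement of position and momentum distorts the two sharp distributions, and the relative entropy measures the information lost. Barchielli, Gregoratti and Toigo computed the least worst-case loss $\theta$ of covariant Gaussian measurements on Gaussian states with variances above given thresholds. They conjectured that the value is the same for general measurements and states. We remove every assumption on the measurement. For Gaussian test states, and for a larger non-Gaussian class, we show that the optimal loss is asymptotic to an explicit function $\Phi(\theta)$, both for many degrees of freedom and in the classical limit. This function has a transition at exactly one bit. Up to one bit $\Phi(\theta)=\theta$, and the Gaussian bound holds for all measurements with explicit corrections. Above one bit $\Phi(\theta)<\theta$, and a random choice among the Gaussian measurement and the two sharp ones is asymptotically optimal. We also show that the Gaussian measurement is never exactly optimal. Finally, if all states above the thresholds are admitted, the optimal loss is exactly two bits in every dimension, which disproves the conjecture.
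\end{abstract}

\section{Introduction}

Preparation uncertainty relations (PURs) limit the concentration of the position and momentum distributions of a state. Measurement uncertainty relations (MURs) limit the accuracy with which one apparatus can reproduce both distributions. MURs have been formulated with noise operators \cite{Oza03}, conditional entropies \cite{BHOW14} and transport distances \cite{Wer04,BLW14}. For transport distances, the optimal bounds are known to hold for all joint measurements.

A formulation based on the relative entropy was introduced by Barchielli, Gregoratti and Toigo, first for discrete observables \cite{BGT18} and then for position and momentum in $\Rbb^n$ \cite{BGT17}. The error of a joint measurement $\Mo$ in a state $\rho$ is
\begin{equation}\label{erf}
S(\rho,\Mo)=S(\Qo_\rho\|\Mo_{1,\rho})+S(\Po_\rho\|\Mo_{2,\rho}),
\end{equation}
where $\Qo_\rho,\Po_\rho$ are the sharp distributions and $\Mo_{1,\rho},\Mo_{2,\rho}$ are the marginals of the output. We use natural logarithms, so one bit is $\ln2$. Given thresholds $\epsilon_1,\epsilon_2>0$ for the position and momentum variances, put
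\begin{equation}\label{ztheta}
z=\frac{\hbar}{2\sqrt{\epsilon_1\epsilon_2}},\qquad s(z)=\ln(1+z)-\frac z{1+z},\qquad \theta=n\,s(z).
\end{equation}
The main theorem of \cite{BGT17} concerns the supremum of \eqref{erf} over the Gaussian states above the thresholds. For $z\le1$, its minimum over the \emph{covariant Gaussian} measurements is $\theta$. In \cite[Sect.~7]{BGT17} it is conjectured that the value is still $\theta$ when states and measurements are arbitrary.

In this paper the measurement is arbitrary. Let $C_n(z)$ be the infimum of the same worst-case error over \emph{all} joint measurements. Our main result (Theorem \ref{thm:main}) is
\begin{equation}\label{intro1}
\frac{C_n(z)}{\Phi(\theta)}\to1\quad\text{as }\ \frac nz\to\infty,\qquad
\Phi(\theta)=\min_{0\le w\le1}\Big\{-2\,\Ebb\ln\Big(\frac{1-w}2+w\,\rme^{\sqrt\theta\,G-\theta/2}\Big)\Big\},
\end{equation}
where $G$ is a standard normal variable. This covers the limit $n\to\infty$ uniformly in $z\le1$, and the classical limit $z\to0$ uniformly in $n$. The bound is asymptotically attained by using the Gaussian measurement of \cite{BGT17} with the minimizing probability $w$, and otherwise measuring sharp position or sharp momentum with equal probabilities. One has $\Phi(\theta)=\theta$ if and only if $\theta\le\ln2$, and $\Phi(\theta)\to2\ln2$ as $\theta\to\infty$.

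Below the transition we obtain explicit MURs for all measurements (Theorem \ref{thm:explicit}):
\begin{equation}\label{intro2}
\big(1-6\min\{z,1/n\}\big)\,\theta\le C_n(z)<\theta\qquad\text{if }\theta\le\ln2 .
\end{equation}
The strict upper bound holds for all $n$ and $z\le1$. For $n=1$, and for two scalar components along arbitrary non-orthogonal directions, the optimal loss is always at least $0.93\,\theta$.

We also compute the quantity that appears in the conjecture. If all states above the thresholds are admitted, the optimal loss is $2\ln2$, whatever $n$, $\hbar$ and the thresholds are (Theorem \ref{thm:two}). The closest earlier results are the dimension-independent upper bound for discrete observables in \cite{BGT18}, and the maximal incompatibility of position and momentum under mixing with trivial noise \cite{HSTZ14}. The random choice between two sharp measurements is a standard device \cite{BHSS13}. Our reduction to covariant measurements is a version of the quantum Hunt--Stein argument \cite{Hol11,Bog82}, brought to MURs by Werner \cite{Wer04}. The main work is to solve the resulting problem asymptotically, by means of an explicit dual certificate.

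Section \ref{sec:states} fixes the observables and the test states. Section \ref{sec:ent} contains the classical part of the argument, including the study of $\Phi$. Section \ref{sec:pur} proves the PURs that we need. Section \ref{sec:meas} compares general and covariant joint measurements. The MURs are stated and proved in Section \ref{sec:mur}, and Section \ref{sec:concl} discusses what remains open.

\section{Target observables and test states}\label{sec:states}

\subsection{Position and momentum}

Let $Q=(Q_1,\dots,Q_n)$ and $P=(P_1,\dots,P_n)$ be the canonical operators on $\Hscr=L^2(\Rbb^n)$, with spectral measures $\Qo$ and $\Po$. The error \eqref{erf} is invariant under changes of units. From now on we choose them so that
\[
\hbar=1,\qquad \epsilon_1=\epsilon_2=\frac1{2z}.
\]
We write $\Sscr$ for the set of states, $\Gscr$ for the Gaussian ones, $\Fcal$ for the unitary Fourier transform and $\Pi=\Fcal^2$ for the parity. The centred normal law on $\Rbb^n$ with variance matrix $cI$ is $\gamma_c$, and $\gamma=\gamma_1$. The vacuum $\sigma_0$ is the pure state with vector $\psi_0(x)=\pi^{-n/4}\rme^{-|x|^2/2}$; both its sharp distributions are $\gamma_{1/2}$.

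For $\xi=(x,p)\in\Rbb^{2n}$ let $W(\xi)=\rme^{\rmi(p\cdot Q-x\cdot P)}$ and $\rho_\xi=W(\xi)\rho W(\xi)^*$. Every state satisfies \cite{Hol11}
\begin{equation}\label{resol}
(2\pi)^{-n}\int_{\Rbb^{2n}}\rho_\xi\,\rmd\xi=1 .
\end{equation}

\subsection{Test states}

\begin{definition}
$\Sscr_\eps$ is the set of states with finite second moments whose position and momentum variance matrices are at least $\epsilon_1I$ and $\epsilon_2I$, and $\Gscr_\eps=\Sscr_\eps\cap\Gscr$. The set $\Rscr_\eps$ consists of the states with finite second moments such that $\Qo_\rho=\gamma_{\epsilon_1}*\pi_1$ and $\Po_\rho=\gamma_{\epsilon_2}*\pi_2$ for some probabilities $\pi_1,\pi_2$.
\end{definition}

The first two classes are those of \cite{BGT17}, and $\Gscr_\eps\subset\Rscr_\eps\subset\Sscr_\eps$. Any state with finite second moments is brought into $\Rscr_\eps$ by a random displacement with law $\gamma_{\epsilon_1}\otimes\gamma_{\epsilon_2}$. When $z\le1$ there is a Gaussian state $\rho^\eps$ with sharp distributions $\gamma_{\epsilon_1}$ and $\gamma_{\epsilon_2}$. We fix one; all its displacements belong to $\Gscr_\eps$.

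\section{Relative entropy and the function $\Phi$}\label{sec:ent}

\subsection{Relative entropy}

The relative entropy is $S(p\|q)=\int\ln(\rmd p/\rmd q)\,\rmd p$ if $p\ll q$, and $+\infty$ otherwise. We use the following standard facts, see e.g.\ \cite{DE97}. It is nonnegative, jointly convex and jointly lower semicontinuous. It does not increase when the same Markov kernel acts on $p$ and $q$ (data processing). For every bounded $f>0$ with $\ln f\in L^1(p)$, the Donsker--Varadhan inequality holds:
\begin{equation}\label{DV}
S(p\|q)\ge\int\ln f\,\rmd p-\ln\int f\,\rmd q .
\end{equation}

\subsection{The function $\Phi$}

For $\theta>0$ and $w\in[0,1]$ put
\[
L(x)=\rme^{\sqrt\theta\,x-\theta/2},\qquad \Psi(\theta,w)=-2\,\Ebb\ln\Big(\frac{1-w}2+wL(G)\Big),\qquad\Phi(\theta)=\min_w\Psi(\theta,w).
\]

\begin{proposition}\label{prop:Phi}
The function $\Phi$ is continuous and positive, and the minimizer $w_\theta$ is unique.
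\begin{enumerate}
\item[(i)] If $\theta\le\ln2$, then $w_\theta=1$ and $\Phi(\theta)=\theta$.
\item[(ii)] If $\theta>\ln2$, then $0<w_\theta<1$ and $\Phi(\theta)<\min\{\theta,2\ln2\}$.
\item[(iii)] As $\theta\to\infty$, we have $w_\theta\to0$ and $\Phi(\theta)\to2\ln2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The argument of the logarithm lies between $1/2$ and $L(G)$. By dominated convergence $\Psi$ is continuous, and differentiable in $w$. It is strictly convex in $w$, and positive by Jensen's inequality. From $\Ebb L(G)=1$ and $\Ebb L(G)^{-1}=\rme^\theta$ we get
\[
\Psi(\theta,0)=2\ln2,\qquad\Psi(\theta,1)=\theta,\qquad\partial_w\Psi(\theta,0)=-2,\qquad\partial_w\Psi(\theta,1)=\rme^\theta-2 .
\]
This proves (i) and (ii). Let $0\le w_0<1$ and $a_0=(1-w_0)/2$. Since $\ln(1+x)\le\sqrt x$, for $w\ge w_0$ we have
\[
\Psi(\theta,w)\ge-2\,\Ebb\ln\big(a_0+L(G)\big)\ge-2\ln a_0-2a_0^{-1/2}\rme^{-\theta/8}.
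\]
The choice $w_0=0$ gives the limit of $\Phi$. Any $w_0>0$ gives $w_\theta<w_0$ for large $\theta$.
\end{proof}

\subsection{An inequality for reciprocal arguments}

Proposition \ref{prop:key} below is the reason why three measurements suffice in \eqref{intro1}. Its proof compares Schwarzian derivatives, in the spirit of the minimum principle of one-dimensional dynamics \cite{Sin78}. In the next lemma, $-\Sigma$ is the Schwarzian derivative of a primitive of $m$.

\begin{lemma}\label{lem:heat}
Let $t>0$, $m(y)=\Ebb\cosh^{-2}\big(t(y+G)/2\big)$ and $\chi=-m'/m$. Then $\Sigma=\chi'+\chi^2/2$ is even, nonnegative, and nondecreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Replace $G$ by $\sqrt\tau\,G$, with $0\le\tau\le1$, so that $\partial_\tau m=m''/2$. Bounds of the form $|m^{(k)}|\le c_km$ hold at $\tau=0$ and are preserved by convolution. Hence $\chi$ and its derivatives are bounded and continuous on $\Rbb\times[0,1]$. The function $m$ is even, and it is log-concave as a convolution of log-concave functions. So $\chi$ is odd, $\chi'\ge0$, and $\Sigma$ is even and nonnegative.

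The heat equation gives $\partial_\tau\chi=\frac12\chi''-\chi\chi'$, and then $\partial_\tau\Sigma=\frac12\Sigma''-\chi\Sigma'-\frac32\chi'^2$. Put $U=\Sigma'$. Differentiating and using $\chi''=U-\chi\chi'$, we find
\[
\mathcal LU:=\partial_\tau U-\tfrac12U''+\chi U'+4\chi'U=3\chi\chi'^2\ge0\qquad(y\ge0).
\]
We have $U=0$ at $y=0$ by parity. At $\tau=0$ we have $\chi=t\tanh(ty/2)$ and $\Sigma=t^2/2$, so again $U=0$.

For $\delta>0$, the function $U_\delta=U+\delta(y+\tau)$ satisfies $\mathcal LU_\delta>0$ on $y\ge0$ and tends to $+\infty$ with $y$. A negative minimum of $U_\delta$ on $[0,\infty)\times[0,1]$ would lie at a point with $y>0$ and $\tau>0$, where $\mathcal LU_\delta\le0$. Therefore $U_\delta\ge0$, and $\delta\to0$ gives $U\ge0$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\theta>\ln2$ and $a=(1-w_\theta)/2$, and define
\begin{equation}\label{defF}
\varphi(x)=\frac1{a+w_\theta L(x)},\qquad F(r)=\Ebb\,\varphi(G+r).
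\end{equation}
Then $F$ decreases strictly from $F(0)=2$ to $F(+\infty)=0$, and
\begin{equation}\label{key}
F(r)+F(\theta/r)\le2\qquad\forall r>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $t=\sqrt\theta$. A shift of the Gaussian variable gives $F(t)=\Ebb[L(G)\varphi(G)]$. Hence $aF(0)+w_\theta F(t)=1$, and the condition $\partial_w\Psi=0$ reads $F(0)=2F(t)$. It follows that $F(0)=2$ and $F(t)=1$.

Write $\varphi(x)=a^{-1}(1+\rme^{t(x-x_0)})^{-1}$ for a suitable $x_0\in\Rbb$. Then $F(+\infty)=0$ and $F'(r)=-\frac t{4a}m(r-x_0)$, with $m$ as in Lemma \ref{lem:heat}. By symmetry $F(x_0)=1/(2a)>1$, so that $x_0<t$.

It is enough to prove \eqref{key} for $0<r\le t$. Put
\[
y_1(r)=m(r-x_0)^{-1/2},\qquad y_2(r)=\frac rt\,y_1(\theta/r).
\]
Direct differentiation gives
\[
y_1''=\tfrac12\Sigma(r-x_0)\,y_1,\qquad y_2''=\frac{\theta^2}{2r^4}\,\Sigma(\theta/r-x_0)\,y_2 .
\]
For $r\le t$ we have $\theta^2/r^4\ge1$. We also have $|\theta/r-x_0|\ge|r-x_0|$, because $r\le\theta/r$ and $(r+\theta/r)/2\ge t>x_0$. By Lemma \ref{lem:heat}, the Wronskian $y_1y_2'-y_1'y_2$ is therefore nondecreasing on $(0,t]$. So the derivative of $y_2/y_1$ can change sign only from negative to positive. Since $y_2(t)=y_1(t)$, the set $J=\{r\in(0,t]:y_2(r)\le y_1(r)\}$ is an interval containing $t$. Now
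\[
\frac{\rmd}{\rmd r}\big[F(r)+F(\theta/r)\big]=\frac t{4a}\big(y_2^{-2}-y_1^{-2}\big)
\]
is negative to the left of $J$ and nonnegative on $J$. Thus $F(r)+F(\theta/r)$ is at most the larger of its values at $0^+$ and at $t$. Both are equal to $2$.
\end{proof}

\section{PURs for position and momentum}\label{sec:pur}

For $n=1$, $\beta>0$ and $q=\rme^{-\arsinh\beta}$, Mehler's formula \cite{Fol89} with parameter $-\rmi q$ reads
\begin{equation}\label{mehler}
K_\beta:=\rme^{-\beta Q^2/2}\,\Fcal\,\rme^{-\beta Q^2/2}=\sum_{k\ge0}(-\rmi)^kq^{k+1/2}\,|h_k\rangle\langle h_k| .
\end{equation}
Here the $h_k$ are the normalized Hermite functions of the variable $(1+\beta^2)^{1/4}x$, and $h_k$ has parity $(-1)^k$.

\subsection{Concentration in balls}

The first relation is of Landau--Pollak type \cite{LP61}.

\begin{proposition}\label{prop:balls}
Let $E_1=\Qo(\{|x|\le r_1\})$ and $E_2=\Po(\{|p|\le r_2\})$. For every $\beta>0$,
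\[
\|E_1+E_2\|\le1+\exp\Big(\beta r_1r_2-\frac n2\arsinh\beta\Big).
\]
In particular, $\|E_1+E_2\|\to1$ as $r_1r_2\to0$. If $r_1r_2\le(1-\delta)n/2$ with $0<\delta<1$, then $\|E_1+E_2\|\le1+\rme^{-n\delta^{3/2}/3}$.
\end{proposition}

\begin{proof}
By a dilation we may assume $r_1=r_2$. Two projections satisfy $\|E_1+E_2\|\le1+\|E_1E_2\|$, and \eqref{mehler} gives
\[
\|E_1E_2\|\le\rme^{\beta r_1r_2}\big\|\rme^{-\beta|Q|^2/2}\rme^{-\beta|P|^2/2}\big\|=\rme^{\beta r_1r_2}q^{n/2}.
\]
For the first special case take $\beta=1/(r_1r_2)$. For the second take $\beta=\sqrt{2\delta}$ and use $\arsinh\beta\ge\beta-\beta^3/6$.
\end{proof}

\subsection{Gaussian weights}

Let $H_b=\rme^{-b|Q|^2}+\rme^{-b|P|^2}$. Its vacuum expectation is $2(1+b)^{-n/2}$. The next result shows that this is close to the norm when $nb$ is not too large.

\begin{proposition}\label{prop:H}
Let $0<b\le1/3$.
\begin{enumerate}
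\item[(i)] For every $n$, \ $\displaystyle\|H_b\|\le\frac{2+nb}{1+nb-b^2}$.
\item[(ii)] Let $n\ge5$ and $\kappa=\frac12\sqrt{n(n-4)}$. If $b\kappa\le\ln2$, then $\|H_b\|\le2\rme^{-b\kappa}$.
\item[(iii)] For $n=1$, \ $\displaystyle\|H_b\|\le\frac2{\sqrt{1+b}}\Big(1+\frac{1.51\,b^3}{7+8b}\Big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Inequalities between unbounded operators are meant in the sense of quadratic forms.

(i) Put $\ell=(1+b^2)/(1+nb-b^2)$ and $\lambda=1+\ell$. Then $\lambda$ is the claimed bound, and $1+nb-1/\ell=\lambda b^2/\ell$. Let $k(x)=\ell/(\ell+\lambda b|x|^2)\in(0,1]$ and $v(x)=k(x)\,x$. Expanding $\|(\nabla+v)\psi\|^2\ge0$ gives $|P|^2\ge\operatorname{div}v-|v|^2$. Moreover,
\[
\operatorname{div}v=nk-2k(1-k),\qquad b|v|^2=\frac\ell\lambda k(1-k),\qquad\Big(\lambda-\frac1{1+b|x|^2}\Big)^{-1}=\frac k\ell+\frac{1-k}\lambda .
\]
Therefore
\[
1+b|P|^2-\Big(\lambda-\frac1{1+b|Q|^2}\Big)^{-1}\ge\frac\ell\lambda(1-k)^2-2bk(1-k)+\frac{\lambda b^2}\ell k\ge\frac\ell\lambda\Big(1-k-\frac{\lambda bk}\ell\Big)^2\ge0 .
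\]
Taking inverses, $(1+b|Q|^2)^{-1}+(1+b|P|^2)^{-1}\le\lambda$. The claim follows from $\rme^{-x}\le(1+x)^{-1}$.

(ii) Rellich's inequality \cite{Rel56} states that $|P|^4\ge\kappa^4|Q|^{-4}$ for $n\ge5$. With $U=|Q|^2/\kappa$ and $V=|P|^2/\kappa$ it reads $V^2\ge U^{-2}$. Let $c=2\ln2$. Since $c<2$, the function $(1+x^{c/2})^{-1}$ is operator decreasing, so
\[
(1+V^c)^{-1}\le(1+U^{-c})^{-1}=1-(1+U^c)^{-1}.
\]
The power series of $2^u-1$ has positive coefficients, so $\ln(2^u-1)$ is convex in $\ln u$. Its tangent at $u=1$ gives $2^u\ge1+u^c$. Hence $2^{-U}+2^{-V}\le1$. Finally, $H_b=(2^{-U})^\tau+(2^{-V})^\tau$ with $\tau=b\kappa/\ln2\le1$. By Jensen's inequality, every expectation of $H_b$ is at most $2^{1-\tau}=2\rme^{-b\kappa}$.

(iii) Let $A=\rme^{-bQ^2}$ and $u=(1+b)^{-1/2}$. In \eqref{mehler} with $\beta=b$ we have $q\le u^2$. The operator $H_b=A+\Fcal^*A\Fcal$ commutes with $\Fcal$. If $\Pi_j$ projects onto $\ker(\Fcal-(-\rmi)^j)$, $j=0,\dots,3$, then $H_b\Pi_j=2\Pi_jA\Pi_j$. This has the same nonzero spectrum, with multiplicities, as $2A^{1/2}\Pi_jA^{1/2}$. The latter acts in the subspace of parity $(-1)^j$, where it equals $A+\rmi^jK_b\le1+\rmi^jK_b$.

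By \eqref{mehler} and the min--max principle, $H_b\Pi_j\le1+u^3$ for $j\ne0$, and the spectrum of $H_b\Pi_0$ has at most one point above $e_1=1+u^9$. The vacuum lies in the range of $\Pi_0$ and has mean $e_0=2u$. Since $\sqrt3/2\le u<1$, we have $e_0>1+u^3>e_1$. So that point exists and is $\|H_b\|$.

We now use Temple's argument \cite{Tem28}. On the range of $\Pi_0$ we have $(H_b-\|H_b\|)(H_b-e_1)\ge0$, and the vacuum expectation gives
\[
\|H_b\|\le e_0+\frac{\Delta}{e_0-e_1},\qquad \Delta=\|H_b\psi_0\|^2-e_0^2 .
\]
Gaussian integration yields $\|H_b\psi_0\|^2=2(1+2b)^{-1/2}+2(1+2b+2b^2)^{-1/2}$. With $x=b^2u^4\le1/16$,
\[
\Delta=2u^2\big[(1-x)^{-1/2}+(1+x)^{-1/2}-2\big]\le\frac{3u^2x^2}{2(1-x^2)}\le1.51\,u^{10}b^4 .
\]
Also $u^{-9}(e_0-e_1)\ge(1+b)^4(1-b/2)-1\ge\frac72b+4b^2$. These estimates give (iii).
\end{proof}

\section{Approximate joint measurements}\label{sec:meas}

A \emph{bi-observable} is any positive operator valued measure (POVM) $\Mo$ on $\Rbb^n\times\Rbb^n$. Its distribution in the state $\rho$ is $\Mo_\rho$, with marginals $\Mo_{1,\rho}$ and $\Mo_{2,\rho}$.

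\subsection{Covariant and randomized measurements}

Each state $\sigma$ generates a covariant bi-observable \cite{Hol11,BGT17}, which is affine in $\sigma$:
\begin{equation}\label{cov}
\Mo^\sigma(Z)=(2\pi)^{-n}\int_Z(\Pi\sigma\Pi)_\xi\,\rmd\xi,\qquad\Mo^\sigma_{1,\rho}=\Qo_\rho*\Qo_\sigma,\qquad\Mo^\sigma_{2,\rho}=\Po_\rho*\Po_\sigma .
\end{equation}
In our units, the optimal Gaussian measurement of \cite{BGT17} is $\Mo^{\sigma_0}$.

\begin{definition}
For $w\in[0,1]$, the \emph{randomized measurement} $\No^w$ is
\[
\No^w=w\,\Mo^{\sigma_0}+\frac{1-w}2\,\Qo\otimes\delta_0+\frac{1-w}2\,\delta_0\otimes\Po .
\]
In the last two terms one observable is measured sharply, and the value $0$ is reported for the other.
\end{definition}

\subsection{Averaging a general measurement}

Averaging over the whole phase space can send probability to infinity \cite{Wer04}, and this does happen for $\No^w$ with $w<1$. We therefore average over the cubes $\Lambda=[-l,l]^{2n}$, and set
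\[
\overline\Mo{}^{\,l}_\rho(Z)=\frac1{|\Lambda|}\int_\Lambda\Mo_{\rho_\xi}(Z+\xi)\,\rmd\xi .
\]
The symbol $\|\cdot\|_1$ denotes both the trace norm and the total variation norm.

\begin{proposition}\label{prop:avg}
For every bi-observable $\Mo$ there are states $\sigma_l$ such that
\[
\lim_{l\to\infty}\big\|\overline\Mo{}^{\,l}_\rho-\Mo^{\sigma_l}_\rho\big\|_1=0\qquad\forall\rho\in\Sscr .
\]
\end{proposition}

\begin{proof}
Let $T=(2\pi)^{-n}\int_\Lambda(\sigma_0)_\xi\,\rmd\xi$. By \eqref{resol}, $0\le T\le1$, and $k(\zeta)=(2\pi)^{-n}\Tr\{\rho(\sigma_0)_\zeta\}$ is a probability density. Hence
\[
1-\delta_l:=\frac1{|\Lambda|}\int_\Lambda\Tr\{\rho_\xi T\}\,\rmd\xi=\int k(\zeta)\frac{|\Lambda\cap(\Lambda-\zeta)|}{|\Lambda|}\,\rmd\zeta\to1 .
\]
The gentle measurement inequality \cite{Win99} holds in the form $\|\rho-T^{1/2}\rho T^{1/2}\|_1\le2(1-\Tr\{\rho T\})^{1/2}$; to see this, apply the Cauchy--Schwarz inequality to $(1-T^{1/2})\rho$ and $T^{1/2}\rho(1-T^{1/2})$. So the positive measure
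\[
m(Z)=\frac1{|\Lambda|}\int_\Lambda\Tr\{\rho_\xi\,T^{1/2}\Mo(Z+\xi)T^{1/2}\}\,\rmd\xi
\]
has mass $1-\delta_l$ and lies within $2\sqrt{\delta_l}$ of $\overline\Mo{}^{\,l}_\rho$.

The trace class is a separable dual space, so it has the Radon--Nikodym property. Since $\Tr T=(2\pi)^{-n}|\Lambda|$, we can write $T^{1/2}\Mo(\rmd\eta)T^{1/2}=(2\pi)^{-n}|\Lambda|\,\tau(\eta)\,\nu(\rmd\eta)$, with states $\tau(\eta)$ and a probability $\nu$. Define $\sigma_l$, independently of $\rho$, by
\[
\Pi\sigma_l\Pi=\int W(\eta)^*\tau(\eta)W(\eta)\,\nu(\rmd\eta).
\]
Extending the integral in $\xi$ to $\Rbb^{2n}$ and substituting $\zeta=\eta-\xi$, we get
\[
m(Z)\le(2\pi)^{-n}\int\nu(\rmd\eta)\int_Z\Tr\{\rho_{\eta-\zeta}\,\tau(\eta)\}\,\rmd\zeta=\Mo^{\sigma_l}_\rho(Z).
\]
Thus $\|\Mo^{\sigma_l}_\rho-m\|_1=\delta_l$, and the statement follows.
\end{proof}

\section{Entropic MURs for arbitrary measurements}\label{sec:mur}

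\begin{definition}
The \emph{entropic incompatibility degree} on a class $\Tscr$ of states is
\[
\cinc(\Tscr)=\inf_\Mo\,\sup_{\rho\in\Tscr}S(\rho,\Mo),
\]
where $\Mo$ runs over all bi-observables. For $z\le1$ we put $C_n(z)=\cinc(\Gscr_\eps)$, and we write $D(\Mo)=\sup_{\rho\in\Rscr_\eps}S(\rho,\Mo)$ for the \emph{entropic divergence} of $\Mo$.
\end{definition}

Lowering the thresholds enlarges $\Gscr_\eps$, so $C_n(z)$ is nondecreasing in $z$.

\subsection{Vector observables}

We assume $z\le1$ until Section \ref{sec:two}.

\subsubsection{Error function and entropic divergence}

Let $\mu_\sigma$ and $\nu_\sigma$ be the distributions of $\sqrt{2z}\,Q$ and $\sqrt{2z}\,P$ in the state $\sigma$. Rescaling the outcomes by $\sqrt{2z}$ gives
\[
E(\sigma):=S(\rho^\eps,\Mo^\sigma)=S(\gamma\|\gamma*\mu_\sigma)+S(\gamma\|\gamma*\nu_\sigma).
\]
For the vacuum, both smeared distributions are $\gamma_{1+z}$, and
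\begin{equation}\label{lr}
\frac{\rmd\gamma_{1+z}}{\rmd\gamma}(x)=\rme^{t_ng_n(x)-\theta/2},\qquad g_n(x)=\frac{|x|^2-n}{\sqrt{2n}},\qquad t_n=\frac z{1+z}\sqrt{\frac n2}.
\end{equation}
In particular $E(\sigma_0)=\theta$. Let $X$ have law $\gamma$ and put $G_n=g_n(X)$. This variable has mean $0$ and variance $1$. By the central limit theorem, its Wasserstein-1 distance $d_n$ from $G$ tends to $0$.

\begin{proposition}\label{prop:red}
\begin{enumerate}
\item[(i)] $C_n(z)=\cinc(\Rscr_\eps)=\inf_{\sigma\in\Sscr}E(\sigma)$.
\item[(ii)] $D(\No^w)=-2\,\Ebb\ln\big(\frac{1-w}2+w\,\rme^{t_nG_n-\theta/2}\big)$.
\item[(iii)] Let $f>0$ be bounded with $\ln f\in L^1(\gamma)$, and let $\check f(y)=\Ebb f(X+y)$. Then
\begin{equation}\label{dual}
C_n(z)\ge2\,\Ebb\ln f(X)-2\ln\Big(\tfrac12\big\|\check f(\sqrt{2z}\,Q)+\check f(\sqrt{2z}\,P)\big\|\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
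For $\rho\in\Rscr_\eps$ and any probability $\mu$, data processing under convolution with $\pi_1$ gives
\begin{equation}\label{dp}
S(\Qo_\rho\|\Qo_\rho*\mu)\le S(\gamma_{\epsilon_1}\|\gamma_{\epsilon_1}*\mu),
\end{equation}
and the same holds for momentum.

(i) By \eqref{cov} and \eqref{dp}, $C_n(z)\le\cinc(\Rscr_\eps)\le\inf E$. Conversely, fix $\Mo$, let $\rho=\rho^\eps$, and put $c=\sup_\xi S(\rho_\xi,\Mo)$. We show that $\inf E\le c$.

For a probability $m$ on $\Rbb^{2n}$ with marginals $m_1,m_2$, let $e(m)=\sum_iS(\gamma_{\epsilon_i}\|m_i)$. By translation invariance and convexity, $e(\overline\Mo{}^{\,l}_\rho)\le c$. For $0<\delta<1$ put
\[
e_\delta(m)=e\big((1-\delta)m+\delta\,\Mo^{\sigma_0}_\rho\big)\le e(m)-2\ln(1-\delta).
\]
We have $\gamma_{\epsilon_i}\le(1+z)^{n/2}\,\Mo^{\sigma_0}_{i,\rho}$. Applying $|\ln x-\ln y|\le|x-y|/\min\{x,y\}$ to the densities of the absolutely continuous parts, we obtain
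\[
|e_\delta(m)-e_\delta(m')|\le2\delta^{-1}(1+z)^{n/2}\,\|m-m'\|_1 .
\]
So Proposition \ref{prop:avg} gives, as $l\to\infty$,
\[
E\big((1-\delta)\sigma_l+\delta\sigma_0\big)=e_\delta(\Mo^{\sigma_l}_\rho)\le c-2\ln(1-\delta)+o(1).
\]
Now let $\delta\to0$.

(ii) Let $a=(1-w)/2$ and $\mu=(a\delta_0+w\gamma_{1/2})/(a+w)$. Apart from an atom at $0$, which does not affect the relative entropy, $\No^w_{1,\rho}$ equals $(a+w)\,\Qo_\rho*\mu$; likewise for momentum. By \eqref{dp} the error is largest at $\rho^\eps$, where \eqref{lr} gives its value.

(iii) Apply \eqref{DV} to both terms of $E(\sigma)$, and note that $\int f\,\rmd(\gamma*\mu_\sigma)=\Tr\{\sigma\check f(\sqrt{2z}\,Q)\}$, with the analogous formula for $\nu_\sigma$. Then use the concavity of the logarithm and (i).
\end{proof}

\subsubsection{Entropic incompatibility degree: explicit bounds}

\begin{theorem}[Explicit MURs]\label{thm:explicit}
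Let $n\ge1$, $0<z\le1$ and $\theta=ns(z)$.
\begin{enumerate}
\item[(i)] We always have $\theta-11\theta^2\le C_n(z)<\theta$.
\item[(ii)] If $\theta\le\ln2$, then $C_n(z)\ge\big(1-6\min\{z,1/n\}\big)\theta$.
\item[(iii)] For $n=1$, \ $C_1(z)\ge\max\{0.93\,s(z),\ s(z)-z^6/2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $f=\rmd\gamma/\rmd\gamma_{1+z}$ and $b=z^2/(1+2z)\le1/3$. Then $2\,\Ebb\ln f(X)=\theta$, and a Gaussian integration gives $\check f(\sqrt{2z}\,x)=(1+b)^{n/2}\rme^{-b|x|^2}$. So \eqref{dual} becomes
\begin{equation}\label{gap}
\theta-C_n(z)\le n\ln(1+b)+2\ln\big(\|H_b\|/2\big).
\end{equation}
Comparing derivatives in $z\in[0,1]$ shows that $b/2\le s(z)\le z^2/2$. In particular $nb\le2\theta$.

(i) Put $x=nb$. By Proposition \ref{prop:H}(i), the right side of \eqref{gap} is at most
\[
x+2\ln\frac{1+x/2}{1+x}+2b^2=\int_0^x\frac{y(3+y)}{(1+y)(2+y)}\,\rmd y+2b^2\le\frac34x^2+2x^2\le11\theta^2 .
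\]
For the strict inequality, note that $H_b\psi_0$ is a positive combination of $\rme^{-(1+2b)|x|^2/2}$ and $\rme^{-|x|^2/(2+4b)}$. Thus $\psi_0$ is not an eigenvector, and some state $\sigma$ has $\Tr\{\sigma H_b\}>2(1+b)^{-n/2}$. Let $u_1,u_2$ be the densities of $\gamma*\mu_\sigma$ and $\gamma*\nu_\sigma$ with respect to $\gamma_{1+z}$. Then
\[
\int(u_1+u_2)\,\rmd\gamma=(1+b)^{n/2}\Tr\{\sigma H_b\}\in(2,\infty).
\]
For $\delta\le1/2$ we have $|\ln(1+\delta(u_i-1))|\le2\delta|u_i-1|$. By dominated convergence, as $\delta\downarrow0$,
\[
\frac{E((1-\delta)\sigma_0+\delta\sigma)-\theta}\delta=-\sum_i\int\frac{\ln(1+\delta(u_i-1))}\delta\,\rmd\gamma\ \to\ 2-\int(u_1+u_2)\,\rmd\gamma<0 .
\]
Hence $C_n(z)<\theta$.

(ii) For $n\ge5$ we have $b\kappa\le nb/2\le\ln2$ and $n-2\kappa\le3$. Proposition \ref{prop:H}(ii) and \eqref{gap} give $\theta-C_n(z)\le b(n-2\kappa)\le6\theta/n$. For $n\le4$ this bound is trivial. Combining it with (i), the relative gap is also at most $\min\{11\theta,6/n\}\le\sqrt{66\,s(z)}\le6z$.

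(iii) By Proposition \ref{prop:H}(iii), the gap is at most $3.02\,b^3/(7+8b)\le z^6/2$. Its ratio to $s(z)$ is at most $6.04\,b^2/(7+8b)$. This is increasing in $b$, and at $b=1/3$ it equals $6.04/87<0.07$.
\end{proof}

\begin{remark}[State independent MUR]
The proof of Proposition \ref{prop:red}(i) uses only the displacements of $\rho^\eps$. So, for every bi-observable $\Mo$ and every $c<C_n(z)$, some Gaussian state with variance matrices exactly $\epsilon_1I$ and $\epsilon_2I$ has $S(\rho,\Mo)>c$.
\end{remark}

\subsubsection{Entropic incompatibility degree: the transition at one bit}

\begin{theorem}[Asymptotically tight MUR]\label{thm:main}
Along every sequence of pairs $(n,z)$ with $0<z\le1$ and $n/z\to\infty$,
\[
\frac{C_n(z)}{\Phi(\theta)}\to1\qquad\text{and}\qquad\frac{D(\No^{w_\theta})}{\Phi(\theta)}\to1,\qquad\theta=ns(z).
\]
\end{theorem}

\begin{proof}
If $\theta\le\ln2$, then $D(\No^{w_\theta})=\theta=\Phi(\theta)$, and Theorem \ref{thm:explicit} gives $1-6\sqrt{z/n}\le C_n(z)/\theta<1$. So, by passing to subsequences, we may assume that $\theta>\ln2$ and $\theta\to\theta_*\in[\ln2,\infty]$. Then $nz^2>1$, hence $n^{3/2}>n/z$ and $n\to\infty$. Put $\Phi(\infty)=2\ln2$. Since $C_n(z)\le D(\No^{w_\theta})$ and $\Phi(\theta)\to\Phi(\theta_*)>0$, it is enough to prove
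\[
\limsup D(\No^{w_\theta})\le\Phi(\theta_*)\le\liminf C_n(z).
\]

\emph{Upper bound.} If $\theta_*=\infty$, then $D(\No^{w_\theta})\le-2\ln\frac{1-w_\theta}2\to2\ln2$. Otherwise $z\to0$ and $t_n\to\sqrt{\theta_*}$. The function $y\mapsto\ln(\frac{1-w}2+w\rme^y)$ is 1-Lipschitz for every $w$, so Proposition \ref{prop:red}(ii) gives
\[
|D(\No^{w_\theta})-\Phi(\theta)|\le2t_nd_n+2|t_n-\sqrt\theta|\to0 .
\]

\emph{Lower bound for $\theta_*=\ln2$.} Choose $z'<z$ with $ns(z')=\ln2$. Then $C_n(z)\ge C_n(z')\ge(1-6/n)\ln2$ by Theorem \ref{thm:explicit}(ii).

\emph{Lower bound for $\theta_*>\ln2$.} Fix $\theta'\in(\ln2,\theta_*)$, and let $a,\varphi,F$ be as in Proposition \ref{prop:key} with parameter $\theta'$. The function $\varphi$ is decreasing and bounded by $1/a$, and both $\varphi$ and $\ln\varphi$ are Lipschitz. We use \eqref{dual} with $f=\varphi\circ g_n$. Its first term satisfies
\begin{equation}\label{first}
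2\,\Ebb\ln\varphi(G_n)\to2\,\Ebb\ln\varphi(G)=\Phi(\theta').
\end{equation}

For the second term, let $y\in\Rbb^n$ and $r=|y|^2/\sqrt{2n}$. Then $g_n(X+y)=G_n+r+Y$, where $Y=2X\cdot y/\sqrt{2n}$ is centred, uncorrelated with $G_n$, and has variance $4r/\sqrt{2n}\le3r$. Fix $r_0>0$. For $r\le r_0$,
\[
|\check f(y)-F(r)|\le\|\varphi'\|_\infty\big(d_n+2\sqrt{r_0}\,(2n)^{-1/4}\big).
\]
For $r>r_0$, Chebyshev's inequality for the event $G_n+Y<-r/2$ gives
\[
\check f(y)\le\varphi(r_0/2)+\frac{4(1+3r_0)}{a\,r_0^2}.
\]
Letting $n\to\infty$ and then $r_0\to\infty$, we see that $\check f(y)\le F(r)+o(1)$ uniformly in $y$. Thus, with $R_1=2z|Q|^2/\sqrt{2n}$ and $R_2=2z|P|^2/\sqrt{2n}$,
\begin{equation}\label{second}
\big\|\check f(\sqrt{2z}\,Q)+\check f(\sqrt{2z}\,P)\big\|\le\|F(R_1)+F(R_2)\|+o(1).
\end{equation}

Since $0<F\le2$ on $[0,\infty)$, the spectral theorem gives
\[
F(R_1)+F(R_2)=\int_0^2\big(1_{\{F(R_1)>h\}}+1_{\{F(R_2)>2-h\}}\big)\,\rmd h .
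\]
Each $h\in(0,2)$ equals $F(r)$ for some $r>0$, and then $2-h\ge F(\theta'/r)$ by \eqref{key}. So the integrand is at most $1_{\{R_1\le r\}}+1_{\{R_2\le\theta'/r\}}$. These are position and momentum projections on two balls, whose radii satisfy
\[
r_1r_2=\frac n2\sqrt{\frac{2\theta'}{nz^2}}\le\frac n2\sqrt{\frac{\theta'}\theta}.
\]
Eventually this is at most $(1-\delta)n/2$, for a fixed $\delta>0$ independent of $h$. By Proposition \ref{prop:balls},
\[
\|F(R_1)+F(R_2)\|\le2\big(1+\rme^{-n\delta^{3/2}/3}\big)\to2 .
\]
Together with \eqref{dual}, \eqref{first} and \eqref{second}, this gives $\liminf C_n(z)\ge\Phi(\theta')$. Finally let $\theta'\uparrow\theta_*$.
\end{proof}

\begin{remark}
Suppose $n\to\infty$ and $ns(z)\to\theta_*$. The Gaussian measurement is asymptotically optimal among all bi-observables if and only if $\theta_*\le\ln2$. For fixed thresholds $C_n(z)\to2\ln2$, so the linear growth in $n$ found in \cite{BGT17} comes from the restriction to Gaussian measurements.
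\end{remark}

\begin{remark}
By Proposition \ref{prop:red}(i), Theorems \ref{thm:explicit} and \ref{thm:main} hold unchanged for the non-Gaussian class $\Rscr_\eps$.
\end{remark}

\subsubsection{Arbitrary test states}\label{sec:two}

The conjecture of \cite[Sect.~7]{BGT17} asserts, for $z\le1$, that $\cinc(\Sscr_\eps)=\theta$.

\begin{theorem}[MUR for arbitrary states]\label{thm:two}
For every $n$ and all thresholds $\epsilon_1,\epsilon_2>0$,
\[
\cinc(\Sscr_\eps)=\cinc(\Gscr)=\cinc(\Sscr)=2\ln2 .
\]
In all three cases the infimum is attained at $\No^0$.
\end{theorem}

\begin{proof}
Since $\No^0_{1,\rho}\ge\frac12\Qo_\rho$ and $\No^0_{2,\rho}\ge\frac12\Po_\rho$, we have $S(\rho,\No^0)\le2\ln2$ for every state.

Let $\rho\in\Gscr$ and choose $\rho'_\delta\in\Gscr_{\eps/\delta}$. Variance matrices are concave under mixing, so $(1-\delta)\rho+\delta\rho'_\delta\in\Sscr_\eps$. These states tend to $\rho$ in trace norm as $\delta\to0$. By lower semicontinuity, $\cinc(\Sscr_\eps)\ge\cinc(\Gscr)$. It remains to show that $\cinc(\Gscr)\ge2\ln2$.

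Fix $\Mo$, a number $0<\delta<1/5$ and an integer $N\ge1/\delta$. Choose $K$ with $\gamma_{1/2}(\{|x|>K\})=\delta$. For $\lambda>1$, let $\rho^j$ be the pure Gaussian state with sharp distributions $\gamma_{\lambda^{2j}/2}$ and $\gamma_{\lambda^{-2j}/2}$. These give probability $1-\delta$ to the balls
\[
A_j=\{|x|\le K\lambda^j\},\qquad B_j=\{|p|\le K\lambda^{-j}\}.
\]
The radii of $2A_{j-1}$ and $2B_j$ have product $4K^2/\lambda$. By Proposition \ref{prop:balls} we can fix $\lambda$ so that $\Qo(2A_{j-1})+\Po(2B_j)\le1+\delta$ for all $j$. By \eqref{cov}, every state $\sigma$ then satisfies
\begin{align*}
\sum_{j=1}^N\big[\Mo^\sigma_{1,\rho^j}(A_j)+\Mo^\sigma_{2,\rho^j}(B_j)\big]&\le2N\delta+\sum_{j=1}^N\big[\Qo_\sigma(2A_j)+\Po_\sigma(2B_j)\big]\\
&\le2N\delta+1+\sum_{j=1}^N\big[\Qo_\sigma(2A_{j-1})+\Po_\sigma(2B_j)\big]\le N(1+4\delta).
\end{align*}
Apply Proposition \ref{prop:avg} to the $N$ states $\rho^j$. For large $l$, the same sum with $\overline\Mo{}^{\,l}$ in place of $\Mo^\sigma$ is less than $N(1+5\delta)$. So there are $j$ and $\xi=(x,p)$ such that, in the Gaussian state $\rho=(\rho^j)_\xi$, the numbers $q_1=\Mo_{1,\rho}(A_j+x)$ and $q_2=\Mo_{2,\rho}(B_j+p)$ have sum less than $1+5\delta$. Let $h$ be the binary entropy. Data processing for these two events gives
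\[
S(\rho,\Mo)\ge(1-\delta)\ln\frac1{q_1q_2}-2h(\delta)\ge2(1-\delta)\ln\frac2{1+5\delta}-2h(\delta).
\]
The right side tends to $2\ln2$ as $\delta\to0$.
\end{proof}

\begin{remark}
For $z\le1$ the conjectured equality thus fails, except when $ns(z)$ happens to be $2\ln2$. Even the inequality $\cinc(\Sscr_\eps)\ge\theta$ fails when $\theta>2\ln2$, for instance for $z=1$ and $n\ge8$. Variance thresholds do not exclude peaked non-Gaussian distributions, and so the classical limit is lost on $\Sscr_\eps$. It is retained on $\Rscr_\eps$.
\end{remark}

\subsection{Scalar observables}

Let $\bm u,\bm v\in\Rbb^n$ be unit vectors with $\bm u\cdot\bm v=\cos\alpha\ne0$. We take $\bm u\cdot Q$ and $\bm v\cdot P$ as target observables, impose the thresholds $\epsilon_1,\epsilon_2$ on their variances, and optimize over all POVMs on $\Rbb^2$. In general units, put $z=\hbar|\cos\alpha|/(2\sqrt{\epsilon_1\epsilon_2})$. For $z\le1$, the value found in \cite{BGT17} for covariant Gaussian measurements is $s(z)$.

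\begin{corollary}
On Gaussian test states with $z\le1$, the incompatibility degree is $C_1(z)$, and
\[
\max\{0.93\,s(z),\ s(z)-z^6/2\}\le C_1(z)<s(z).
\]
On all states with finite second moments above the thresholds it is $2\ln2$, for every $z$.
\end{corollary}

\begin{proof}
Let $T$ be a matrix whose first row is $\bm u$ and whose other rows are a basis of $\bm v^\perp$. It is invertible, and $Q'=TQ$, $P'=(T^{-1})^TP$ are canonical operators with the same Gaussian states. Moreover $\bm u\cdot Q=Q'_1$ and $\bm v\cdot P=P'_1\cos\alpha$. Factorize $\Hscr$ into the first mode and the others. The partial trace sends test states to one-mode test states with parameter $z$, so measuring only the first mode shows that the degree is at most its one-mode value. Conversely, fix a Gaussian state of the other modes. This turns each POVM into a one-mode POVM and each one-mode test state into a test state, which gives the opposite inequality. Theorems \ref{thm:explicit} and \ref{thm:two} now apply.
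\end{proof}

\section{Conclusions}\label{sec:concl}

The relative entropy MUR for position and momentum extends to arbitrary joint measurements. On Gaussian and Gaussian-smoothed test states, the asymptotically tight bound is $\Phi(\theta)$. It agrees with the Gaussian bound $\theta$ up to one bit and then saturates at two bits. On all states above the variance thresholds, the tight bound is exactly two bits.

Three questions remain open. For finite $n$ and $z$ we have a variational formula and two-sided bounds for $C_n(z)$, but no closed form. Above one bit, Theorem \ref{thm:main} gives no rate of convergence. Finally, for $z>1$ inclusion of the test classes gives $C_n(1)\le\cinc(\Gscr_\eps)\le2\ln2$; this determines the limit $n\to\infty$, but not the value in a fixed dimension.

\end{document}
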